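\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cT}{\mathcal{T}}

\title{Exact and Fastest Re-Orientation of a Spinning Body\\ with a Variable Tensor of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A freely spinning body can be turned relative to its angular momentum by shifting internal masses so that its tensor of inertia (TOI) changes. Ostanin and Sperl found such maneuvers by numerical search and left their existence open. Here the problem is treated analytically. For their mechanism, with an arbitrarily small stroke, two smooth pulses given in closed form connect any two orientations off the principal axes, and three pulses also set the spin phase. We then find the shortest maneuver between any two such orientations when the inverse principal moments may differ by at most $\kappa$. Within an octant the problem is convex in the squared components of the angular momentum. The optimum has at most five elementary arcs, and its duration is explicit up to one monotone scalar equation. The general case reduces exactly to a choice of at most three points on the coordinate planes. Sharp speed limits follow for tennis-racket flips and for transfers between principal axes. For unit angular momentum, the fastest possible inversion of the spin takes $3\pi/(\sqrt2\,\kappa)$ and uses no instability.
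\end{abstract}

\section{Introduction}

Divers and skaters steer their rotation by changing shape, and a spacecraft can do the same. Moving masses symmetrically leaves the angular momentum unchanged and consumes no propellant, but it alters the principal moments of inertia and hence the path of the angular momentum in the body frame. A designer needs to know which orientations can be reached in this way, and how quickly.

The use of mass translation to invert a spinning spacecraft goes back to Beachley \cite{Beachley}. Trivailo and Kojima developed it under the name of inertial morphing \cite{TK2019,TK2022}. They used the instability of the intermediate axis to start and stop Garriott--Dzhanibekov flips, studied the flipping period, and transferred the spin between principal axes. Recent parabolic-flight experiments confirm that flipping can be enabled or suppressed by the choice of geometry, although the geometry was held fixed during each release \cite{Pugner}.

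Ostanin and Sperl \cite{OS} proposed to start and finish with a spherical TOI, for which every direction is a steady spin axis. With two movable pairs of masses they obtained general re-orientations by simulation-guided optimization. Each optimized maneuver required hundreds or thousands of simulations, and its duration was fixed beforehand at 16 or 80 revolutions. They did not prove that a maneuver always exists, did not control the spin phase, and named shortest maneuvers as a goal for further work. We know of no later solution of these problems.

Related results exist in other fields. Opatrn\'y \cite{Opatrny} showed that the greatest spin-squeezing rate depends only on the spread of the eigenvalues of the twisting tensor and is attained at its intermediate axis. Through the analogy with the Euler top \cite{ORO}, this is the linearized form of our Corollary~\ref{cor}(a). Time-optimal sequences of rotations have been found for systems whose rotation rates are controlled directly \cite{BC,Billig}. Those results do not apply here, because the available rate depends on the orientation and vanishes on the principal axes.

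In this work we prove that \textbf{every} re-orientation off the principal axes can be performed exactly, including the spin phase, and we determine the \textbf{fastest} re-orientation under a bound on the anisotropy of the TOI. The key observation is that, in the squared components of the angular momentum, the available speed is a strictly concave function of the state. This turns the maximum principle into a proof of global optimality.

Section~\ref{Methods} sets up the model and the tools. Section~\ref{Results} states the results and applies them to the benchmark maneuvers of \cite{OS}. Section~\ref{Discussion} discusses their consequences and limits. All proofs are in the Supplementary information. No simulations are used, and decimal numbers are evaluations of the stated formulas.

\section{Methods}\label{Methods}

\paragraph{Rotation of a body with a variable TOI}

As in \cite{OS}, the principal directions $n_1,n_2,n_3$ are fixed in the body, and the moving masses carry no angular momentum relative to it. We choose units in which the angular momentum $L$ has length one and the spherical TOI is the identity. One revolution then lasts $2\pi$. The \emph{two-pair mechanism} of \cite{OS} has
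\begin{equation}\label{mech}
I_1=\frac{1+q_2^2}{2},\qquad I_2=\frac{1+q_1^2}{2},\qquad I_3=\frac{q_1^2+q_2^2}{2},
\end{equation}
with $q_1,q_2\in[q_{\min},q_{\max}]$ and $0<q_{\min}<1<q_{\max}$.

Let $R(t)\in SO(3)$ map body coordinates to inertial ones. The unit vector $m=R^TL$ is called the \emph{orientation}. Put $a_i=1/I_i$ and $A=\diag(a_1,a_2,a_3)$, and write $\hat v$ for the matrix of $v\times{}$. The angular velocity in the body is $Am$, so
\begin{equation}\label{eom}
\dot R=R\,\widehat{Am},\qquad \dot m=m\times Am .
\end{equation}
The second equation is the equation of motion of \cite{OS}, written for the momentum so that no derivative of the TOI appears. In components,
\begin{equation}\label{comp}
\dot m_1=u_1m_2m_3,\qquad \dot m_2=u_2m_3m_1,\qquad \dot m_3=u_3m_1m_2,
\end{equation}
where $u=(a_3-a_2,\;a_1-a_3,\;a_2-a_1)$ and $u_1+u_2+u_3=0$.

The six points $\pm n_i$ are equilibria for every control. By uniqueness of solutions they can be neither left nor reached. We call all other orientations \emph{regular}.

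The attitude in the co-rotating frame, $S=e^{-t\hat L}R$, is constant while the TOI is spherical. It consists of the orientation $m=S^TL$ and one more angle, the spin phase about $L$.

\paragraph{Axisymmetric pulses}

Let $q(t)$ be a smooth profile equal to $1$ outside a bounded interval. A \emph{pulse} of type 1, 2 or 3 sets $(q_1,q_2)$ equal to $(q,1)$, $(1,q)$ or $(q,q)$, respectively. During a pulse of type $i$ the TOI is symmetric about $n_i$, with transverse inverse moment $a_\perp=2/(1+q^2)$. The difference $w=a_i-a_\perp$ is
\[
w=\frac{q^2-1}{q^2+1}\quad(i=1,2),\qquad w=\frac{1-q^2}{q^2(1+q^2)}\quad(i=3).
\]
Since $Am=a_\perp m+wm_in_i$, the component $m_i$ is conserved and $\dot R=a_\perp\hat LR+wm_iR\hat n_i$. The pulse therefore acts by
\begin{equation}\label{pulse}
m\mapsto e^{\gamma\hat n_i}m,\qquad S\mapsto e^{P\hat L}Se^{-\gamma\hat n_i},\qquad
\gamma=-m_i\!\int\! w\,dt,\quad P=\int(a_\perp-1)\,dt .
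\end{equation}
For types 1 and 2 we have $a_\perp-1=-w$, so $P=\gamma/m_i$.

Because $dw/dq\ne0$ at $q=1$, every small smooth $w(t)$ of compact support comes from a pulse. Fix a smooth bump $\eta$ of unit integral. If $m_i\neq0$, the choice
\begin{equation}\label{bump}
w(t)=-\frac{\gamma}{m_i\tau}\,\eta(t/\tau)
\end{equation}
produces any required angle $\gamma$. For large $\tau$ it respects any stroke and any positive bounds on the speed and acceleration of the masses.

\paragraph{The minimum-time problem}

By \eqref{comp}, the orientation responds only to differences of the inverse moments. We therefore bound the \emph{anisotropy}:
\begin{equation}\label{aniso}
\max_{i,j}\,|1/I_i-1/I_j|=\max_i|u_i|\le\kappa .
\end{equation}
Any body with $I_{\min}\le I_i\le I_{\max}$ satisfies \eqref{aniso} with $\kappa=1/I_{\min}-1/I_{\max}$. We allow all measurable controls obeying \eqref{aniso}. Proposition~\ref{real} below shows how real mechanisms and smooth controls achieve the resulting times.

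Rescaling time reduces the problem to $\kappa=1$. We write $\cT(m,m')$ for the minimum time from $m$ to $m'$ at $\kappa=1$, so the minimum time in general is $\cT/\kappa$. The control set is then the hexagon $H$ with vertices $e_i-e_k$, $i\ne k$, where $e_i$ are the standard basis vectors.

\paragraph{Squared components and convexity}

The variables $x_i=m_i^2$, in which both classical integrals of the Euler top are linear, map each closed octant onto the triangle $\Delta=\{x_i\ge0,\ \sum x_i=1\}$. Its vertices are the principal axes and its sides are the coordinate planes. By \eqref{comp}, $\dot x=2m_1m_2m_3\,u$. Hence every motion projects to a path in $\Delta$ with
\begin{equation}\label{adm}
\max_i|\dot x_i|\le f(x),\qquad f(x)=2\sqrt{x_1x_2x_3}.
\end{equation}
We call absolutely continuous paths satisfying \eqref{adm} \emph{admissible}. Let $d(x,y)$ be the infimum of their durations from $x$ to $y$. It is symmetric, obeys the triangle inequality, and is unchanged by renumbering the axes.

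Conversely, take a path with $\dot x=f(x)u$, $u\in H$, that is interior to $\Delta$ except possibly at its ends. For any signs $\sigma_i$ it lifts to the solution $m_i=\sigma_i\sqrt{x_i}$ of \eqref{comp}, with control $\sigma_1\sigma_2\sigma_3u\in H$.

\begin{lemma}\label{concave}
The function $f$ is strictly concave in the interior of $\Delta$.
\end{lemma}

The next lemma is a minimum-time version of Mangasarian's sufficiency argument \cite{Mang}.

\begin{lemma}\label{cert}
Let $x(t)$, $0\le t\le T$, with $T>0$, be an interior path with $\dot x=f(x)u(t)$ and $u(t)\in H$. Suppose that $p(t)\in\mathbb R^3$ satisfies
\begin{equation}\label{costate}
\dot p_i=-\frac1{2x_i},\qquad p\cdot u=\max_ip_i-\min_ip_i=\frac1{f(x)} .
\end{equation}
Let $z$ be an admissible path of duration $T'$ with $z(0)=x(0)$ and $p(T)\cdot(z(T')-x(T))\ge0$. Then $T'\ge T$, with equality only if $z=x$.
\end{lemma}

\paragraph{Elementary arcs}

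Optimal maneuvers are assembled from two kinds of arcs.
\begin{itemize}
\item A \emph{precession} has $u=e_i-e_k$. The TOI is symmetric about the third axis $n_j$, and
\begin{equation}\label{prec}
x_j=b,\qquad x_i=(1-b)\sin^2\theta,\qquad x_k=(1-b)\cos^2\theta,\qquad\dot\theta=\sqrt b .
\end{equation}
\item A \emph{separatrix arc} has, up to renumbering, $x_1=x_2$ and $u=\pm(\frac12,\frac12,-1)$. Here $I_3$ is the harmonic mean of $I_1$ and $I_2$, and $2\artanh\sqrt{x_3}$ changes at unit rate.
\end{itemize}

The path that \emph{drains} $x_3$ lowers $x_3$ at the full rate $f$. It first raises the smaller of $x_1,x_2$ by a precession. If the two become equal, it continues along the separatrix arc. Define
\[
\Theta(a,b)=\arcsin\sqrt{\min\{1,\;a/(1-b)\}}
\]
and, for $0\le a\le b$, $0<b<1$, $a+b\le1$,
\begin{equation}\label{G}
G(a,b)=G(b,a)=\frac{\Theta(b,b)-\Theta(a,b)}{\sqrt b}+2\artanh\sqrt{\max\{0,\,1-2b\}} .
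\end{equation}
The two terms are the durations of the two arcs. Thus the draining path from $x$ reaches the side $x_3=0$ after time $G(x_1,x_2)$.

\section{Results}\label{Results}

We begin with existence, in exactly the setting of \cite{OS}.

\begin{theorem}\label{exist}
Consider the mechanism \eqref{mech} with any $q_{\min}<1<q_{\max}$, and let $m,m'$ be regular orientations.
\begin{enumerate}
\item[(a)] At most two pulses, with angles given in closed form, take $m$ exactly to $m'$.
\item[(b)] For any attitudes $S,S'$ with orientations $m,m'$, at most three pulses take the steady spin $e^{t\hat L}S$ exactly to the steady spin $e^{t\hat L}S'$.
\end{enumerate}
The controls are $C^\infty$ and can meet any positive bounds on the speed and acceleration of the masses.
\end{theorem}

The regularity assumption cannot be removed. Also, one pulse is not enough in general, since it conserves a component of $m$.

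We turn to the minimum time. Let $x\ne y$ be points of $\Delta$ other than vertices. After exchanging them and renumbering the axes if necessary, we may assume
\begin{equation}\label{order}
x_1\le y_1,\qquad x_2\le y_2,\qquad x_3>y_3,\qquad y_1\le y_2 .
\end{equation}
Write $s\vee c=\max\{s,c\}$ and put
\[
h_s(c)=\Theta(s\vee c,c)+\frac{c}{1-c}\cot\Theta(s\vee c,c).
\]
Let $c$ be the smallest number in $[y_1,\frac12]$ such that
\begin{equation}\label{match}
h_{x_2}(c)+h_{y_3}(c)\ge\frac\pi2 .
\end{equation}
The left side is continuous and nondecreasing and equals $\pi$ at $c=\frac12$, so $c$ can be found by bisection. Finally, set $\alpha=\Theta(x_2\vee c,c)$ and $\beta=\Theta(y_3\vee c,c)$.

\begin{theorem}\label{octant}
With this notation, $c>0$ and
\begin{equation}\label{dist}
d(x,y)=G(x_1,x_2)-G(c,x_2\vee c)+\frac{\pi/2-\alpha-\beta}{\sqrt c}+G(y_1,y_3)-G(c,y_3\vee c).
\end{equation}
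This time is attained by the following path of at most five elementary arcs.
\begin{enumerate}
\item Drain $x_3$ from $x$ until the point $x^*$ with $x^*_1=c$ and $x^*_2=x_2\vee c$.
\item Precess about $n_1$, raising $x_2$. If $c=y_1$, stop at $y$. Otherwise stop at the point $y^*$ with $y^*_1=c$ and $y^*_3=y_3\vee c$.
\item If $c>y_1$, go from $y^*$ to $y$ by reversing the path that drains the second coordinate from $y$.
\end{enumerate}
If $x$ and $y$ are interior points, the optimal path is unique.
\end{theorem}

\begin{theorem}\label{sphere}
Let $m,m'$ be regular orientations with squared components $x,y$. Let $J=\{i:m_im_i'<0\}$ have $r$ elements. Then
\begin{equation}\label{global}
\cT(m,m')=\min\sum_{l=0}^{r}d(z^l,z^{l+1}),\qquad z^0=x,\quad z^{r+1}=y .
\end{equation}
The minimum is over the orderings $i_1,\dots,i_r$ of $J$ and over points $z^l$, $1\le l\le r$, on the open sides $\{x_{i_l}=0\}$ of $\Delta$. It is attained, and the corresponding maneuver has at most $5(r+1)$ elementary arcs. In particular, $\cT=d(x,y)$ when $m$ and $m'$ lie in a common closed octant.
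\end{theorem}

Each $z^l$ is described by one number, so \eqref{global} involves at most three real unknowns. Several important cases can be evaluated completely. Put $\ell(\varepsilon)=2\ln\cot(\varepsilon/2)=2\artanh\cos\varepsilon$.

\begin{corollary}\label{cor}
Let $m,m'$ be regular orientations.
\begin{enumerate}
\item[(a)] \emph{Flip.} If $m$ is at angle $\varepsilon<\pi/2$ from $n_3$ and $m'$ is at angle $\varepsilon'<\pi/2$ from $-n_3$, then $\cT\ge\ell(\varepsilon)+\ell(\varepsilon')$. Equality holds when both lie on the meridian $m_1=m_2>0$.

\item[(b)] \emph{Change of axis.} Let $m_1=m_2>0$ and $m_1'=m_3'>0$, and let $m,m'$ be at angles $\varepsilon,\varepsilon'\le\pi/6$ from $n_3,n_2$, respectively. Let $D=0.7390\ldots$ be the root of $\cos D=D$, and put $c_*=(1-\sin D)/(3-\sin D)$. Then
\[
\cT=\ell(\varepsilon)+\ell(\varepsilon')-C,\qquad C=4\artanh\sqrt{1-2c_*}-\frac{D}{\sqrt{c_*}}\approx3.025 .
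\]

\item[(c)] \emph{Inversion.} For every $m$ one has $\cT(m,-m)\ge3\pi/\sqrt2$. Equality holds for $m=(1,1,0)/\sqrt2$.

\item[(d)] \emph{Uniform estimate.} Let $\varepsilon,\varepsilon'$ be the angles from $m,m'$ to the nearest of the six points $\pm n_i$. Then $\cT\le\ell(\varepsilon)+\ell(\varepsilon')+8$. If the two nearest points differ, then also $\cT\ge\ell(\varepsilon)+\ell(\varepsilon')-4$.
\end{enumerate}
\end{corollary}

These times can be approached with the existing designs.

\begin{proposition}\label{real}
In each of the following cases, $\cT(m,m')/\kappa$ is the infimum of the durations of $C^\infty$ maneuvers that obey \eqref{aniso}, begin and end with a spherical TOI, and take $m$ exactly to $m'$.
\begin{enumerate}
\item[(a)] Three independent pairs of masses, subject only to $I_i\in[I_{\min},I_{\max}]$, where $I_{\min}\le1\le I_{\max}<2I_{\min}$ and $\kappa=1/I_{\min}-1/I_{\max}>0$.
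\item[(b)] The two-pair mechanism with any stroke and all sufficiently small $\kappa$. For the stroke $[0.5,1.5]$ used in \cite{OS}, every $\kappa\le20/117$ is allowed.
\end{enumerate}
If the stroke $[0.5,1.5]$ is the only constraint on the two-pair mechanism, the infimum of the durations lies between $\frac5{12}\cT$ and $\frac{117}{20}\cT$.
\end{proposition}

Table~\ref{tab} applies these results to the optimized benchmarks of \cite{OS}. Their points 1--4 are the directions $(1,1,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,1)$, and points 5--8 are $n_3,n_1,n_2,-n_3$. We displace each axis point by $\varepsilon_0=10^{-3}\pi$, the initial offset used there, along the meridians of Corollary~\ref{cor}. Any other direction of the offset costs at most one more precession, which adds at most $\pi/\cos\varepsilon_0$ to $\cT$ at that end.

\begin{table}[ht]
\centering
\caption{Benchmark maneuvers. The last two columns are in revolutions.}\label{tab}
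\begin{tabular}{llcc}
\toprule
Path & $\cT$ & Minimum at $\kappa=20/117$ & Duration in \cite{OS}\\
\midrule
1--2, 2--3, 3--1 & $\pi/\sqrt2$ & 2.07 & 16\\
1--4 & $\ln(2+\sqrt3)$ & 1.23 & 16\\
5--8 & $2\ell(\varepsilon_0)$ & 24.0 & 80\\
5--6, 5--7 & $2\ell(\varepsilon_0)-C$ & 21.2 & 80\\
4--5 & $\ell(\varepsilon_0)-\ln(2+\sqrt3)$ & 10.8 & 80\\
\bottomrule
\end{tabular}
\end{table}

The comparison is only indicative. The durations in \cite{OS} were prescribed rather than minimized, and their spline controls move the masses at finite speed. On the other hand, $\kappa=20/117$ is far below the largest anisotropy, $12/5$, that their stroke provides. We omit their hand-prescribed flip of 7.2 revolutions because its amplitude is not reported.

\section{Discussion and conclusions}\label{Discussion}

Theorem~\ref{exist} proves the controllability that \cite{OS} observed numerically, and extends it from two angles to all three. The table of precomputed maneuvers proposed there is not needed, since two pulses can be computed directly from the end points.

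The minimum-time solution also clarifies the role of the tennis-racket instability, whose optimality was questioned in \cite{OS}. With fixed principal directions and the bound \eqref{aniso}, the separatrix arc changes the angle to a principal axis as fast as any control can. The intermediate moment must be the harmonic mean of the other two, and the logarithmic delay near an axis is unavoidable.

If the working orientation may be chosen freely, however, the instability is unnecessary. Three quarter-turn precessions invert the spin in time $3\pi/(\sqrt2\,\kappa)$, and no inversion from any orientation is faster. Even steerable principal directions could improve this very little. For any symmetric $A$ whose eigenvalues lie in an interval of length $\kappa$, subtracting the midpoint of that interval gives $|m\times Am|\le\kappa/2$. An inversion then still takes at least $2\pi/\kappa$, a saving of less than six percent.

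The optimality results have definite limits. They concern the orientation and leave the spin phase free. They impose no bound on actuator speed, although Theorem~\ref{exist} does allow one. Across octants, the minimization in \eqref{global} is finite-dimensional but is not claimed to be convex. Finally, if the end stops of the two-pair mechanism are the only constraint, we have determined the minimum time only within the constant factors of Proposition~\ref{real}. The proof of Lemma~\ref{cert} does extend to any compact control set, with $\max p_i-\min p_i$ replaced by the support function of that set. It then certifies optimality among maneuvers confined to one octant, which is a starting point for that remaining case.

\section*{Supplementary information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\paragraph{Proof of Theorem~\ref{exist}}

A regular orientation has at least two nonzero components. Hence there is an index $i$ with $m_im_i'\ne0$.

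(a) Suppose $|m_i'|\le|m_i|$, and choose $k\ne i$ with $m_k\ne0$. The circle through $m$ about $n_k$ has radius $\sqrt{1-m_k^2}\ge|m_i|\ge|m_i'|$. It therefore contains the point $\mu$ with $\mu_k=m_k$, $\mu_i=m_i'$ and third component $\sqrt{1-m_k^2-m_i'^2}$. A pulse of type $k$ takes $m$ to $\mu$, and a pulse of type $i$ takes $\mu$ to $m'$. Their angles are differences of polar angles about $n_k$ and $n_i$, and \eqref{bump} realizes them because $m_k\neq0$ and $\mu_i\ne0$. If $|m_i'|>|m_i|$, construct the maneuver from $m'$ to $m$ and apply the opposite angles in the opposite order.

(b) We use an Euler-angle sequence of types $i,j,i$. Choose $j\in\{1,2\}$ with $j\neq i$, and let $k$ be the third index. Fix $b_0>0$ with $b_0^2<1-\max\{m_i^2,m_i'^2\}$. For $0\le b\le b_0$ put
\[
\mu(b)=m_in_i+bn_j+\sqrt{1-m_i^2-b^2}\,n_k,\qquad
\mu'(b)=m_i'n_i+bn_j+\sqrt{1-m_i'^2-b^2}\,n_k .
\]
Let $\gamma_1,\gamma_2,\gamma_3$ be the angles of the rotations $m\to\mu\to\mu'\to m'$ about $n_i,n_j,n_i$. The three circles have positive radii, so these angles can be chosen continuous on $[0,b_0]$. Adding a multiple of $2\pi$, we also arrange $\gamma_2>0$ there.

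Put $E(b)=e^{-\gamma_1\hat n_i}e^{-\gamma_2\hat n_j}e^{-\gamma_3\hat n_i}$. The attitudes $SE(b)$ and $S'$ have the same orientation. Hence $S'=e^{\chi(b)\hat L}SE(b)$ for a continuous real function $\chi$ on $[0,b_0]$.

Realize the first and third rotations by \eqref{bump} with one large $\tau$ for all $b$. Their phases $P_1(b),P_3(b)$ are then continuous on $[0,b_0]$. For $b>0$ the middle pulse has phase $\gamma_2(b)/b$, whatever its duration. By \eqref{pulse}, the final attitude equals $S'$ when
\[
P_1(b)+\frac{\gamma_2(b)}{b}+P_3(b)-\chi(b)\in2\pi\mathbb Z .
\]
The left side is continuous on $(0,b_0]$ and tends to $+\infty$ as $b\to0$, so a solution $b$ exists. For this $b$, take the middle pulse long enough to meet the bounds. \qed

\paragraph{Proof of Lemma~\ref{concave}}

Let $v\ne0$ with $\sum v_i=0$, and put $\rho_i=v_i/x_i$. The second derivative of $f$ along $v$ is
\[
\frac f4\Big[\Big(\sum\rho_i\Big)^2-2\sum\rho_i^2\Big].
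\]
The $\rho_i$ include both signs. So $|\sum\rho_i|$ is strictly smaller than a sum of at most two of the $|\rho_i|$, and the square of such a sum is at most $2\sum\rho_i^2$. The second derivative is therefore negative. \qed

\paragraph{Proof of Lemma~\ref{cert}}

Suppose $\nu=T'/T\le1$, and put $\zeta(t)=z(\nu t)$ and $F=p\cdot(\zeta-x)$. Then $F(0)=0$ and $F(T)\ge0$. By \eqref{costate} we have $\dot p=-\nabla f(x)/f(x)$ and $p\cdot\dot x=1$. Since $\dot\zeta\in\nu f(\zeta)H$, also $p\cdot\dot\zeta\le\nu f(\zeta)/f(x)$. Therefore, almost everywhere,
\[
f(x)\,\dot F\le-(1-\nu)f(\zeta)-\big[f(x)+\nabla f(x)\cdot(\zeta-x)-f(\zeta)\big].
\]
By Lemma~\ref{concave} and continuity of $f$ on $\Delta$, the bracket is positive unless $\zeta=x$. Thus $F(T)\ge0$ forces $\zeta=x$ throughout, and then $\nu=1$. \qed

\paragraph{Proof of Theorem~\ref{octant}}

\emph{Step 1: the path and its duration.}
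Put $\lambda=(1-c)/c$ and $\theta=\Theta(s\vee c,c)$, so that $\sin^2\theta\ge1/\lambda$. In this region $\theta+\lambda^{-1}\cot\theta$ is nondecreasing in both $\theta$ and $\lambda^{-1}$. Both are nondecreasing in $c$, which proves the monotonicity of $h_s$.

If $y_1=0$, then $x_1=0$, $0<x_2<y_2$ and $y_3=1-y_2>0$. At $c=0$ the left side of \eqref{match} is then $\arcsin\sqrt{x_2}+\arcsin\sqrt{1-y_2}<\pi/2$. So $c>0$ in all cases.

If $c>y_1$, equality holds in \eqref{match}, and so $\alpha+\beta<\pi/2$. Both $x^*$ and $y^*$ are then interior points. They lie on the respective draining paths because $c\ge y_1\ge x_1$. In \eqref{prec}, with $(i,j,k)=(2,1,3)$, the middle arc runs from $\theta=\alpha$ to $\theta=\pi/2-\beta$. Adding the durations of the three stages gives \eqref{dist}.

If $c=y_1$, then $x_2\vee c\le y_2$ by \eqref{order}. So $x^*\in\Delta$, and the middle arc runs forward from $\alpha$ to $\pi/2-\Theta(y_3,c)$. By \eqref{G},
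\[
G(y_1,y_3)-G(c,y_3\vee c)=\frac{\beta-\Theta(y_3,c)}{\sqrt c},
\]
so the duration is again \eqref{dist}.

In both cases the path is interior except possibly at its ends. The point $x^*$ lies on the boundary only if $x^*=y$ and $y_3=0$.

\emph{Step 2: the costate on a precession.}
On the arc \eqref{prec} put $N=1/(2(1-b)\sqrt b)$. Differentiation shows that
\begin{equation}\label{pprec}
p_i=N\cot\theta,\qquad p_k=-N\tan\theta,\qquad p_j=\text{const}-N\,\frac{1-b}{b}\,\theta
\end{equation}
solves the differential equations in \eqref{costate}, with $p_i-p_k=1/f$. Any solution having $p_i-p_k=1/f$ at one instant is of this form, up to a constant added to all three components. The rest of \eqref{costate} holds exactly when $p_k\le p_j\le p_i$.

\emph{Step 3: the costate on a draining path.}
Take an interior piece of a path that drains $x_3$. Solve $\dot p_i=-1/(2x_i)$ with
\begin{equation}\label{tie}
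p_1=p_2=p_3+1/f
\end{equation}
at its final point. We claim that \eqref{costate} holds on the whole piece.

On the separatrix arc $x_1=x_2$, so $p_1=p_2$ throughout. Moreover
\[
\frac{d}{dt}\frac1f=-\sum_i\frac{u_i}{2x_i}=\dot p_1-\dot p_3 .
\]
Hence \eqref{tie} holds along this arc, and it implies \eqref{costate}.

On the preceding precession assume, by symmetry, that $x_1$ is raised, so $x_1\le x_2$. At its end \eqref{tie} holds. Since $\dot p_1\le\dot p_2$, we have $p_1\ge p_2$ at earlier times. In the normalization \eqref{pprec}, $p_2$ is decreasing and is positive at the end, while $p_3<0$. So $p_3\le p_2\le p_1$, which proves the claim.

\emph{Step 4: the costate on the whole path.}
Suppose that $x^*$ is interior, and impose \eqref{tie} there. Step 3 covers the first stage. On the middle arc, \eqref{pprec} gives
\[
p_2=N\cot\theta,\qquad p_3=-N\tan\theta,\qquad p_1=N\big[\cot\alpha-\lambda(\theta-\alpha)\big].
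\]
The function $g(\theta)=\cot\theta+\lambda\theta$ decreases on $(0,\Theta(c,c)]$ and increases on $[\Theta(c,c),\pi/2]$. Since $\theta\ge\alpha\ge\Theta(c,c)$,
\[
p_2-p_1=N\big[g(\theta)-g(\alpha)\big]\ge0 .
\]
On this arc also $\pi/2-\theta\ge\Theta(y_3,c)$. The minimum of $g$ on $[\Theta(y_3,c),\pi/2]$ is attained at $\max\{\Theta(y_3,c),\Theta(c,c)\}=\beta$. Therefore, by \eqref{match},
\begin{align*}
p_1-p_3&=N\big[g(\alpha)+g(\pi/2-\theta)-\lambda\pi/2\big]\\
&\ge N\big[g(\alpha)+g(\beta)-\lambda\pi/2\big]
=N\lambda\big[h_{x_2}(c)+h_{y_3}(c)-\pi/2\big]\ge0 .
\end{align*}
Thus \eqref{costate} holds on the middle arc.

If $c>y_1$, both inequalities are equalities at $y^*$, so $p_1=p_3=p_2-1/f$ there. The conditions \eqref{costate} are invariant under $(t,u,p)\mapsto(-t,-u,-p)$. Step 3, with indices 2 and 3 exchanged, therefore covers the last stage.

\emph{Step 5: optimality.}
If $x$ and $y$ are interior, Lemma~\ref{cert} now gives optimality and uniqueness. Otherwise let $T$ be the duration \eqref{dist}, and remove a short time $\delta$ from each end of the path. The remaining piece is interior. It has a costate by Step 4, or by Step 3 alone if $x^*=y$ is on the boundary. Its end points are therefore at distance $T-2\delta$. The triangle inequality gives $d(x,y)\ge T-4\delta$, and we let $\delta\to0$. \qed

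\paragraph{Proof of Theorem~\ref{sphere}}

Along any motion from $m$ to $m'$, each $m_i$ with $i\in J$ vanishes at some time. Order these times and let $z^l$ be the corresponding points of $\Delta$. None is a vertex, because the axes cannot be reached. The projected path is admissible, so the duration is at least the sum in \eqref{global} for these points.

Conversely, fix an ordering and points $z^l$. Choose signs with $\sigma_im_i\ge0$ for all $i$ and $\sigma_im_i'\ge0$ for $i\notin J$. Lift the paths of Theorem~\ref{octant} one after another, reversing $\sigma_{i_l}$ at $z^l$. The lift is continuous because $z^l_{i_l}=0$. It ends at $m'$, and its duration is the sum in \eqref{global}. Hence the two infima agree.

By Filippov's theorem \cite{Filippov}, for a smooth control system on a compact manifold with a compact control set and convex velocity sets, every reachable point is reached in minimum time. This applies to \eqref{comp} with $u\in H$. The crossing points of such a fastest motion attain the minimum in \eqref{global}. \qed

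\paragraph{Proof of Corollary~\ref{cor}}

(a) By \eqref{comp}, $|\dot m_3|\le|m_1m_2|\le(1-m_3^2)/2$, and likewise for the other components. Thus
\begin{equation}\label{limit}
\Big|\frac{d}{dt}\,2\artanh m_i\Big|\le1 .
\end{equation}
This gives the bound. The constant control $u=(\frac12,\frac12,-1)$ preserves the meridian $m_1=m_2>0$ and gives equality on it. The same argument gives the entries 1--4 and 4--5 of Table~\ref{tab}, since $2\artanh(1/\sqrt3)=\ln(2+\sqrt3)$. The first row of the table is \eqref{dist} with $c=\frac12$.

(b) Here $x=(s,s,1-2s)$ and $y=(s',1-2s',s')$, with $s=\frac12\sin^2\varepsilon$ and $s'=\frac12\sin^2\varepsilon'$. By symmetry assume $s\le s'$, so that \eqref{order} holds. For $c\ge s'$ we have $\alpha=\beta$ and $\sin^2\alpha=c/(1-c)$. The left side of \eqref{match} is then $2\alpha+\sin2\alpha$. It equals $\pi/2$ exactly when $D=\pi/2-2\alpha$ satisfies $\cos D=D$. This gives $\sin^2\alpha=(1-\sin D)/2$, that is, $c=c_*\approx0.140$, and indeed $c_*>\frac18\ge s'$. Since $G(s,s)=\ell(\varepsilon)$ and $G(s',s')=\ell(\varepsilon')$, the claim is \eqref{dist}.

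(c) We first show that $G(x_1,x_2)$ is the minimum time from $x$ to the side $x_3=0$. Remove a time $\delta$ from each end of the draining path, and give the remaining piece the costate of Step 3. At its final point $p_1=p_2$. So the terminal condition of Lemma~\ref{cert} holds at every point of $\Delta$ with the same third coordinate. Any admissible path from $x$ to the side, preceded by a return of duration $\delta$ from the start of the piece to $x$, meets this level. Its duration is therefore at least $G(x_1,x_2)-3\delta$, and we let $\delta\to0$.

Next, $\Gamma(b)=G(0,b)$ is convex on $(0,1)$. Indeed, with $\vartheta=\Theta(b,b)$, differentiation of \eqref{G} gives the continuous derivative
\[
\Gamma'(b)=-\frac{\vartheta+\sin\vartheta\cos\vartheta}{2b^{3/2}} .
\]
For $b\ge\frac12$ we have $\vartheta=\pi/2$, so $\Gamma'$ increases. For $b<\frac12$ we have $b=\sin^2\vartheta/(1+\sin^2\vartheta)$. Using $\vartheta\ge\sin\vartheta\cos\vartheta$,
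\[
\frac{d\ln|\Gamma'|}{d\vartheta}
=\frac{2\cos^2\vartheta}{\vartheta+\sin\vartheta\cos\vartheta}-\frac{3\cot\vartheta}{1+\sin^2\vartheta}
\le\cot\vartheta-\frac32\cot\vartheta<0 .
\]
So $\Gamma'$ increases there too.

A point of a side whose nonzero coordinates are $b$ and $1-b$ is at distances $\Gamma(b)$ and $\Gamma(1-b)$ from the other two sides. By convexity these add up to at least $2\Gamma(\frac12)=\pi\sqrt2$.

A motion from $m$ to $-m$ projects to a closed path that meets each side $\{x_i=0\}$ at some point $z^i$. Its duration is at least
\[
\sum_{i<j}d(z^i,z^j)\ge\frac12\sum_{i}\sum_{j\ne i}\operatorname{dist}\big(z^i,\{x_j=0\}\big)\ge\frac{3\pi}{\sqrt2}.
\]
Equality is attained by quarter-turn precessions about $n_2$, $n_3$ and $n_1$ through the directions
\[
(1,1,0)\to(0,1,1)\to(-1,0,1)\to(-1,-1,0).
\]
Each takes time $\pi/\sqrt2$.

(d) Precess about the nearest axis until the other two components have equal modulus. The angle is at most $\pi/4$ and the rate is at least $1/\sqrt3$, so this takes at most $\pi\sqrt3/4$. A separatrix arc then reaches the center of the octant in time $\ell(\varepsilon)-\ln(2+\sqrt3)$. Treat $m'$ in the same way, with time reversed. Centers of adjacent octants are joined by a separatrix in time $2\ln(2+\sqrt3)$, and at most three such steps are needed. The total exceeds $\ell(\varepsilon)+\ell(\varepsilon')$ by at most $\pi\sqrt3/2+4\ln(2+\sqrt3)<8$.

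For the lower bound, the open caps of radius $\pi/4$ about the two nearest points are disjoint, and neither contains the other end of the maneuver. By \eqref{limit}, the time before the first exit from the first cap is at least $\ell(\varepsilon)-\ell(\pi/4)$. If $m$ is outside that cap, we count this time as zero and the bound is trivial. The same holds for the time after the last entry into the second cap. Finally, $2\ell(\pi/4)=4\ln(1+\sqrt2)<4$. \qed

\paragraph{Proof of Proposition~\ref{real}}

No maneuver obeying \eqref{aniso} is faster than $\cT/\kappa$. By Theorem~\ref{sphere}, an optimal one consists of finitely many arcs with constant controls.

Consider an arc with control $u$ and duration $\tau$. Replace its control by $\varrho(t)u$, where $\varrho$ is a smooth bump with $0\le\varrho\le1$ and $\int\varrho\,dt=\tau$. By \eqref{comp} this only reparametrizes the arc, so its end point is unchanged. The support of $\varrho$ can be made arbitrarily close to $\tau$ in length. It remains to realize $\varrho u$, $0\le\varrho\le1$, by a smooth curve of mass settings that starts at the spherical TOI.

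(a) Since $u$ obeys \eqref{aniso}, it comes from a triple $a$ with entries in $[1/I_{\max},1/I_{\min}]$. Use the segment from $(1,1,1)$ to $a$. With three pairs, $I_i=(q_j^2+q_k^2)/2$, so $q_i^2=I_j+I_k-I_i$. This is positive because $I_{\max}<2I_{\min}$.

(b) Put $s_i=q_i^2$. From \eqref{mech},
\[
u_1=\frac{2(1-s_2)}{(1+s_1)(s_1+s_2)},\qquad u_2=\frac{2(s_1-1)}{(1+s_2)(s_1+s_2)},
\]
and
\[
\det\frac{\partial(u_1,u_2)}{\partial(s_1,s_2)}=\frac{(a_1a_2a_3)^2}{8}\big[2-(s_1-1)(s_2-1)\big].
\]
The determinant is nonzero at $s=(1,1)$, so the inverse function theorem gives the claim for small $\kappa$.

For the stroke $[0.5,1.5]$, the determinant is positive on the whole square $[\frac14,\frac94]^2$. On its edges $s_1=\frac94$ and $s_1=\frac14$ we have $|u_2|\ge\frac{20}{117}$ and $|u_2|\ge\frac{12}{65}>\frac{20}{117}$, respectively. The same bounds hold for $|u_1|$ on the other two edges. If $\max_i|u_i|\le\frac{20}{117}$, the smooth lift of the ray $\varrho u$ from $(1,1)$ therefore cannot reach the boundary while $\varrho<1$. So it continues within the square up to $\varrho=1$.

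Finally, on this square $|u_1|,|u_2|\le\frac{12}5$ and $|u_3|\le\frac85-\frac8{13}$. Thus every setting obeys \eqref{aniso} with $\kappa=\frac{12}{5}$. Together with (b), this gives the last assertion. \qed

\end{document}
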